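\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\BF}{\mathbb F_2}
\newcommand{\BR}{\mathbb R}
\newcommand{\BP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\Gr}{\widetilde G_k(\BR^n)}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Antipodal sets and the Fano plane]{Antipodal sets in oriented Grassmannians of odd rank and the Fano plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Symmetric space, 2-number, self-dual code, weight enumerator, FKG inequality}
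\subjclass[2020]{53C35, 05D05, 94B05}

\begin{abstract}
Let $\Gr$ be the Grassmannian of oriented $k$-planes in $\BR^n$, with $k$ odd. We compute its 2-number and describe its largest antipodal sets whenever $n$ exceeds an absolute constant and $n-2k\ge n^{6/7}$. The answer changes exactly at $n=4k+5$. From this value on, the largest set is the one previously known to be optimal for $n$ exponentially large in $k$. Below it, the largest set is built from the Fano plane. The main step is a sharp inequality, valid in every length, for the weight enumerator of a family of sets with odd intersections.
\end{abstract}
\maketitle

\tableofcontents
\section*{Introduction}

\noindent
Let $M$ be a compact Riemannian symmetric space and $s_p$ the geodesic symmetry at $p\in M$. A subset of $M$ is \emph{antipodal} if $s_p(q)=q$ for any two of its points $p,q$. The largest size of such a subset is the \emph{2-number} $\#_2M$, and the subsets of this size are called \emph{great}. Chen and Nagano~\cite{CN} introduced this invariant and computed it for most irreducible spaces. The oriented real Grassmannians $\Gr$, of rank $k\le n/2$, have remained open in general.

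Tasaki~\cite{T13} reduced the problem to one about finite sets. He showed that a maximal antipodal set of $\Gr$ consists of coordinate subspaces for some orthonormal basis, each taken with both orientations. The subspaces indexed by $A,B\subset\{1,\dots,n\}$ are antipodal exactly when $|A\setminus B|$ is even. Call a family of sets an \emph{odd system} if $|A\cap B|$ is odd for all its members $A,B$, equal or not. Then, for odd $k$,
\[
  \#_2\Gr=2\mu(n,k),
\]
where $\mu(n,k)$ is the largest size of an odd system of $k$-subsets of an $n$-set. Equivalently, $\mu(n,k)$ is the largest dimension of an abelian subspace spanned by monomials of degree $k$ in the Clifford algebra on $n$ generators.

Write $k=2a+1$ and $m=\lfloor (n-1)/2\rfloor$, and call a two-element set a \emph{duad}. There are two natural odd systems of $k$-sets on $2m+1$ points.
\begin{itemize}
\item Take one point and $m$ disjoint duads. The \emph{standard system} consists of the unions of the point with $a$ duads.
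\item Take a Fano plane and $m-3$ disjoint duads. The \emph{Fano system} consists of the unions of a line with $a-1$ duads and the unions of the whole plane with $a-3$ duads.
\end{itemize}

The maximal antipodal sets for $k\le4$ are classified in~\cite{T13}, and the Fano plane occurs there for $k=3$. For $k=5$, Tasaki~\cite{T15} proved that the standard system is optimal if $n\ge 87$. Building on~\cite{DEF}, Frankl and Tokushige~\cite{FT} settled the case of fixed $k$ and sufficiently large $n$; for odd $k$, the standard system is then the unique optimum. Their threshold for $n$ is at least exponential in $k$. For even $k$, it has recently been lowered by Cherkashin and Prozorov~\cite{CP}. For odd $k\ge3$, the Lov\'asz number cannot give the answer: by a theorem of Linz~\cite{Li}, it is too large by the factor $k!!/(k-1)!!$ as $n\to\infty$.

We find the exact threshold in odd rank, and also the answer below the threshold.

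\begin{thm}\label{thm:main}
There is an absolute constant $n_0$ with the following property. If $n\ge n_0$, $k$ is odd and $n-2k\ge n^{6/7}$, then
\[
 \frac12\,\#_2\Gr=\mu(n,k)=
 \begin{cases}
 \dbinom ma, & n\ge 4k+5,\\[2.5ex]
 7\dbinom{m-3}{a-1}+\dbinom{m-3}{a-3}, & n\le 4k+4 .
 \end{cases}
\]
Up to the action of $O(n)$, there is exactly one great antipodal set. It is given by the standard system in the first case and by the Fano system in the second.
\end{thm}

\noindent
Thus, for large $n$, the 2-number is determined for all but $O(n^{6/7})$ odd ranks. We do not compute $n_0$, and the range $0<n-2k<n^{6/7}$ is left open. Some restriction near $n=2k$ is necessary, see Remark~\ref{rem:middle}.

The change at $k/n=1/4$ comes from the following inequality, which holds for every $n$. Set
\[
  \gamma(t)=\frac{7t+t^3}{(1+t)^3}=1+\frac{(1-t)(3t-1)}{(1+t)^3}.
\]

\begin{thm}\label{thm:weighted}
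For any odd system $\cA$ on $n$ points and any $0<x<1$, we have
\[
  \sum_{A\in\cA}x^{|A|}\le x(1+x^2)^m\max\{1,\gamma(x^2)\}.
\]
If $n\ge7$, then this bound is attained for each $x$.
\end{thm}

\noindent
For families with even intersections, the corresponding bound is $(1+x^2)^{n/2}$ and there is only one regime; see Roychowdhury and Vatan~\cite{RV}. To prove Theorem~\ref{thm:weighted}, we embed $\cA$ in a self-dual binary code and use the random-cluster representation~\cite{FK} of its weight enumerator. We combine the MacWilliams identity with the argument of Moore and Shannon~\cite{MS} on reliability functions. The same tools show that a self-dual code with a large weight enumerator is close to a sum of duads. This is what allows us to pass from generating functions to a single weight.

Section~\ref{sect:codes} collects the facts on codes that we need. The correlation inequalities are derived in Section~\ref{sect:corr}, and Theorem~\ref{thm:weighted} is proved, in a stable form, in Section~\ref{sect:odd}. Section~\ref{sect:large} describes the codes with a large weight enumerator, and Section~\ref{sect:great} contains the proof of Theorem~\ref{thm:main}. The data for two short codes are tabulated in Appendix~\ref{sect:app}.

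Throughout, $0<x<1$ and $t=x^2$. The letter $c$ denotes a positive absolute constant, which may change from line to line, and the constants in $O(\cdot)$ are absolute.

\section{Self-dual codes, weight enumerators and odd systems}
\label{sect:codes}

\noindent
A \emph{code} on a finite set $E$ is a subspace of $\BF^E$, and its \emph{length} is $|E|$. We identify vectors with subsets of $E$. A code $C$ is \emph{self-orthogonal} if $C\subset C^\perp$ and \emph{self-dual} if $C=C^\perp$. Every self-orthogonal code of even length lies in a self-dual one. Our general reference is~\cite{RS}. For $S\subset\BF^E$ and $Y\subset E$, set
\[
 S_Y=\{A\in S\mid A\subset Y\},\qquad S|Y=\{A\cap Y\mid A\in S\},\qquad W_S(x)=\sum_{A\in S}x^{|A|}.
\]

\subsection{Information sets and duality}
A subset $I\subset E$ is an \emph{information set} of a code $D$ if the projection $D\to\BF^I$ is bijective. If $C$ is self-dual and $I$ is an information set, then $C_I$ is orthogonal to $C|I=\BF^I$. Hence $C_I=0$, and $E\setminus I$ is an information set as well. It follows that every subcode of a self-dual code has two disjoint information sets.

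\begin{lm}\label{lm:holder}
If $D$ has $K$ disjoint information sets and $S$ is a coset of $D$, then $W_S(x)\le(1+x^K)^{\dim D}$.
\end{lm}
\begin{proof}
Let $I_1,\dots,I_K$ be these sets. Then $x^{|A|}\le\prod_jx^{|A\cap I_j|}$, and $\sum_{A\in S}x^{K|A\cap I_j|}=(1+x^K)^{\dim D}$ for each $j$. Apply H\"older's inequality.
\end{proof}

\begin{lm}\label{lm:pack}
Let $D$ be a code on $E$ with $\dim D\le d$, and let $K$ be a positive integer. There is $Z\subset E$ with $|Z|\le Kd$ such that $D'=D|(E\setminus Z)$ satisfies $W_{D'}(x)\le(1+x^K)^d$ for all $0<x<1$.
\end{lm}
\begin{proof}
Take $Z$ maximal under inclusion such that $|Z|\le K\dim D_Z$. For any $Y\subset E\setminus Z$, maximality gives
\[
 |Y|\ge K(\dim D_{Z\cup Y}-\dim D_Z)=K\dim D'_Y .
\]
By Edmonds' theorem~\cite{Ed}, a matroid has $K$ disjoint bases if deleting any set $Y$ lowers its rank by at most $|Y|/K$. For the matroid of coordinate functions on $D'$, the rank drops by $\dim D'_Y$. Hence $D'$ has $K$ disjoint information sets, and Lemma~\ref{lm:holder} applies.
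\end{proof}

For a self-dual code $C$ of length $2N$ and any numbers $p_i,q_i$, the MacWilliams identity reads
\begin{equation}\label{eq:MW}
 \sum_{A\in C}\ \prod_{i\notin A}p_i\prod_{i\in A}q_i=2^{-N}\sum_{A\in C}\ \prod_{i\notin A}(p_i+q_i)\prod_{i\in A}(p_i-q_i).
\end{equation}
It replaces the weights $(1,x)$ with $(1+x)\cdot(1,x^*)$, where $x^*=(1-x)/(1+x)$. The decreasing involution $x\mapsto x^*$ has the fixed point
\[
   x_0=\sqrt2-1 .
\]

\subsection{Pairs and cores}
A set \emph{splits} a duad if it contains exactly one of its points. A \emph{pair} of a self-dual code $C$ is a duad that belongs to $C$. No word of $C$ splits a pair. Therefore $C$ is the direct sum of the codes spanned by its pairs and a self-dual code without pairs, which we call the \emph{core} of $C$.

Given $N$ disjoint duads, let $d_{2N}$ be the code that consists of the unions of an even number of them. Its dual consists of all unions of these duads and all transversals. For even $N\ge4$, the code $d_{2N}$ and one transversal span a self-dual code $d_{2N}^+$ without pairs. We use two classical results.
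\begin{itemize}
\item[\sf (C1)] The self-dual codes without pairs of positive length at most $14$ are $e_8=d_8^+$, $d_{12}^+$, and one code of length $14$. The last one has a transitive automorphism group and the weight enumerator $1+14x^4+49x^6+49x^8+14x^{10}+x^{14}$, see~\cite{Pl}.
\item[\sf (C2)] A self-orthogonal code spanned by words of size $4$ is, on its support, a direct sum of codes $d_{2j}$ ($j\ge2$), $e_7$ and $e_8$. Here $e_7$ has length $7$. See~\cite{PS,RS}.
\end{itemize}

\begin{lm}\label{lm:duad}
Let $C$ be a self-dual code of length $2N>8$ without pairs, not isomorphic to $d_{2N}^+$. For any coordinate $v$, there is a duad that avoids $v$ and lies in no word of size $4$.
\end{lm}
\begin{proof}
Suppose not. Apply {\sf (C2)} to the span of the words of size $4$. Each such word lies in a single summand, so one summand has length at least $2N-1>8$. It must be $d_{2N}$. Then $C$ is spanned by $d_{2N}$ and one further word of $d_{2N}^\perp$. Since $C$ has no pairs, this word is a transversal, and $C\simeq d_{2N}^+$.
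\end{proof}

\subsection{Marked codes}\label{subs:marked}
Let $X$ be a set of size $2m+2$. Any odd system on $n$ points can be regarded as a system on $X$, by adding an unused point if $n$ is odd. Adjoin two new points $\infty$ and $o$, the \emph{marks}. A \emph{marked code} is a self-dual code $C$ on $X\cup\{\infty,o\}$ such that $\{\infty,o\}\notin C$. It defines an odd system and a function
\[
 \cA(C)=\{A\subset X\mid A\cup\{\infty\}\in C\},\qquad g_C(x)=\frac{W_{\cA(C)}(x)}{x(1+t)^m}.
\]
Conversely, let $\cA$ be a nonempty odd system on $X$. The sets $A\cup\{\infty\}$, $A\in\cA$, span a self-orthogonal code. Any self-dual code $C$ containing it is marked, and $\cA\subset\cA(C)$. Note that deleting a pair contained in $X$ does not change $g_C$.

\begin{ex}\label{ex:types}
{\sf (1)} We say that $C$ is of \emph{standard type} if its core has length $0$. Then $g_C=1$, and the $k$-sets of $\cA(C)$ form the standard system.

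{\sf (2)} We say that $C$ is of \emph{Fano type} if its core is $e_8$ and contains the coordinate $\infty$, but not $o$. The words of $e_8$ through $\infty$ give the seven lines of a Fano plane and the plane itself. Hence $g_C=\gamma(t)$, and the $k$-sets of $\cA(C)$ form the Fano system.
\end{ex}

\section{Correlation inequalities and the self-dual point}
\label{sect:corr}

\noindent
The FKG inequality~\cite{FKG} concerns a strictly positive probability measure on the subsets of a finite set such that $\BP(\omega\cup\omega')\BP(\omega\cap\omega')\ge\BP(\omega)\BP(\omega')$. It states that any two increasing functions then have nonnegative covariance. The next lemma lists standard consequences. Part {\sf (i)} is a form of the second Griffiths inequality. Part {\sf (iii)} is the Moore--Shannon inequality~\cite{MS}, with the covariance proof of Esary and Proschan~\cite{EP}.

\begin{lm}\label{lm:FKG}
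Let $D$ be a code on $E$. For a coset $S$ of $D$, set $\rho_S=W_S/W_D$. Then
\begin{itemize}
\item[\sf (i)] $\rho_S\,\rho_{S'}\le\rho_{S+S'}$ for any cosets $S,S'$;
\item[\sf (ii)] $W_{S_Y}/W_{D_Y}\le\rho_S\le W_{S|Y}/W_{D|Y}$ for any $Y\subset E$;
\item[\sf (iii)] if $S\ne D$, then $\dfrac{\rho_S(x)}{1-\rho_S(x)}\cdot\dfrac{1-x}{x}$ is a nondecreasing function of $x$.
\end{itemize}
\end{lm}
\begin{proof}
Since $x^{|A|}=\sum_{\omega\supset A}x^{|\omega|}(1-x)^{|E\setminus\omega|}$, we have
\[
  W_S(x)=\sum_{\omega\subset E}x^{|\omega|}(1-x)^{|E\setminus\omega|}\,|S_\omega| .
\]
Put $e^s=x/(1-x)$, and let $\BP(\omega)$ be proportional to $e^{s|\omega|}|D_\omega|$. The set $S_\omega$ is either empty or a coset of $D_\omega$. Hence $\rho_S=\BP(U_S)$, where $U_S$ is the increasing event $\{\omega\mid S_\omega\ne\varnothing\}$. The FKG inequality applies, because $D_\omega+D_{\omega'}\subset D_{\omega\cup\omega'}$ and $D_\omega\cap D_{\omega'}=D_{\omega\cap\omega'}$.

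{\sf (i)} This follows from the inclusion $U_S\cap U_{S'}\subset U_{S+S'}$.

{\sf (ii)} The left-hand side is the probability of $U_S$ conditioned on the decreasing event $\omega\subset Y$. If $\omega\supset E\setminus Y$, then $|D_\omega|=|D_{E\setminus Y}|\cdot|(D|Y)_{\omega\cap Y}|$. So the right-hand side is the probability of $U_S$ conditioned on the increasing event $\omega\supset E\setminus Y$.

{\sf (iii)} Here $\varnothing\notin U_S$ and $E\in U_S$, so $0<\rho_S<1$. The function $|\omega|-1_{U_S}(\omega)$ is increasing. Therefore
\[
 \frac{d\rho_S}{ds}=\mathrm{Cov}(1_{U_S},|\omega|)\ge\mathrm{Cov}(1_{U_S},1_{U_S})=\rho_S(1-\rho_S). \qedhere
\]
\end{proof}

Let $C$ be a self-dual code on $E$, with $|E|=2N$. For $Y\subset E$ and $i\in E\setminus Y$, set
\[
  S(Y,i)=\{A\subset Y\mid A\cup\{i\}\in C\},\qquad \rho(Y,i)=W_{S(Y,i)}/W_{C_Y}.
\]
The following estimate is used in all later sections.

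\begin{prop}\label{prop:key}
If $x\le x_0$, then $\rho(Y,i)\le x$.
\end{prop}
\begin{proof}
By Lemma~\ref{lm:FKG}{\sf (ii)}, we may assume that $Y=E\setminus\{i\}$. Then $S=S(Y,i)$ is nonempty, since $E\in C$. It is a coset of $D=C_Y$, and $S\ne D$ because its members have odd size. Apply~\eqref{eq:MW} with the weights $(0,1)$ at $i$ and $(1,x_0)$ elsewhere. As $1+x_0=\sqrt2$, we obtain
\[
  \sqrt2\,W_S(x_0)=W_D(x_0)-W_S(x_0).
\]
Thus $\rho_S(x_0)=x_0$. The function in Lemma~\ref{lm:FKG}{\sf (iii)} therefore equals $1$ at $x_0$, and it is at most $1$ for $x\le x_0$.
\end{proof}

For a coordinate $v$, consider the normalised enumerator of the words that avoid $v$:
\[
   f_{C,v}(x)=W_{C_{E\setminus\{v\}}}(x)\big/(1+t)^{N-1}.
\]
Counting unions of duads and transversals, we find that for $d_{2N}^+$ it equals
\[
 \varphi_N=\frac12\Bigl(1+\Bigl(\frac{1-t}{1+t}\Bigr)^{N-1}+x\Bigl(\frac{2x}{1+t}\Bigr)^{N-1}\Bigr),
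\]
which decreases with $N$. For the code of length $14$ in {\sf (C1)}, it equals
\[
 \psi(t)=\frac{1+10t^2+28t^3+21t^4+4t^5}{(1+t)^6}=1-\frac{6t+5t^2-8t^3-6t^4+2t^5+t^6}{(1+t)^6}.
\]
If $t\le x_0^2=3-2\sqrt2$, then the last numerator is at least $6t+3t^2\ge 6t\sqrt{1+t}$. In this range, we thus have
\begin{equation}\label{eq:psi}
 \psi(t)\le1-\frac{6t}{(1+t)^{11/2}},\qquad
 \psi(t)-\varphi_8=\frac{t(1-t)^2(1-3t)(1-6t+t^2)}{(1+t)^7}\ge0 .
\end{equation}

\begin{lm}\label{lm:contract}
Let $C$ and $v$ be as in Lemma~\ref{lm:duad}. There is a self-dual code $C'$ of length $2N-2$ without pairs such that $f_{C,v}(x)\le f_{C',v}(x)$ for all $x\le x_0$.
\end{lm}
\begin{proof}
Let $\{i,j\}$ be the duad given by Lemma~\ref{lm:duad}. Take the words of $C$ that do not split it, and delete the coordinates $i$ and $j$. The resulting code $C'$ is self-orthogonal of dimension $N-1$, hence self-dual. It has no pairs, by the choice of $\{i,j\}$.

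Set $Y=E\setminus\{v,i,j\}$. For $b,b'\in\{0,1\}$, consider the words of $C$ with the values $0,b,b'$ at $v,i,j$. Such words exist, because no nonzero word of $C^\perp=C$ lies in $\{v,i,j\}$. Their traces on $Y$ form a coset of $C_Y$, whose enumerator we denote by $V_{bb'}$. The required inequality is
\[
  V_{00}+x(V_{10}+V_{01})+tV_{11}\le(1+t)(V_{00}+V_{11}).
\]
By Lemma~\ref{lm:FKG}{\sf (i)}, the right-hand side exceeds the left-hand side by
\[
  x^2V_{00}-x(V_{10}+V_{01})+V_{11}\ge V_{00}\Bigl(x-\frac{V_{10}}{V_{00}}\Bigr)\Bigl(x-\frac{V_{01}}{V_{00}}\Bigr).
\]
Both factors in brackets are nonnegative by Proposition~\ref{prop:key}.
\end{proof}

\begin{prop}\label{prop:f}
Let $C$ be a self-dual code whose core has length $2N$. For any coordinate $v$ and any $x\le x_0$, we have
\begin{itemize}
\item[\sf (i)] $f_{C,v}(x)\le\psi(t)$ if $N\ge7$;
\item[\sf (ii)] $f_{C,v}(x)\le1-c\min\{1,Nt\}$.
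\end{itemize}
\end{prop}
\begin{proof}
If $N=0$, then $f_{C,v}=1$. Let $N>0$, and let $C^\circ$ be the core. If $v$ is a coordinate of $C^\circ$, then $f_{C,v}=f_{C^\circ,v}$. Otherwise $f_{C,v}=W_{C^\circ}/(1+t)^N$. By Proposition~\ref{prop:key}, this is at most $f_{C^\circ,w}$ for any coordinate $w$ of $C^\circ$. So we may assume that $C=C^\circ$.

{\sf (i)} Apply Lemma~\ref{lm:contract} until the length is $14$ or the code is $d_{2N'}^+$ with $N'\ge8$. In the second case, $\varphi_{N'}\le\varphi_8\le\psi$ by~\eqref{eq:psi}.

{\sf (ii)} Set $r=N-1\ge3$. There are three cases.

\textbullet\quad Suppose that $rt\le1/4$. Let $a_j$ be the number of words of size $2j$ that avoid $v$, so that $a_0=1$ and $a_1=0$. Lemma~\ref{lm:holder} gives $\sum_ja_jr^{-j}\le(1+1/r)^r<3$. Hence $\sum_{j\ge2}a_jt^j\le2(rt)^2\le rt/2$, and
\[
  f_{C,v}\le\frac{1+rt/2}{1+rt}\le1-\frac25\,rt .
\]

\textbullet\quad Suppose that $rt>1/4$ and $t\le1/24$. Then $r_0=\lfloor1/(4t)\rfloor$ satisfies $r_0\ge6$ and $r_0t\ge1/5$. Apply Lemma~\ref{lm:contract} until the length is $2r_0+2$ or the code is $d_{2N'}^+$ with $N'-1\ge r_0$. In the first event, the previous case gives $f_{C,v}\le23/25$. In the second, $f_{C,v}\le\varphi_{N'}\le\frac12(1+e^{-2/5}+x)<0.95$.

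\textbullet\quad Suppose that $1/24\le t\le x_0^2$. By {\sf (C1)} and part {\sf (i)}, we have $f_{C,v}\le\max\{\varphi_4,\varphi_6,\psi\}$. Here $\varphi_6\le\varphi_4=(1+7t^2)/(1+t)^3<1$ and $\psi<1$. The claim follows by compactness.
\end{proof}

\section{The weight enumerator of an odd system}
\label{sect:odd}

\noindent
In this section, $C$ is a marked code of length $2m+4$. We first compare $g_C$ with the functions $f_{C,v}$. Which mark is used depends on the side of $x_0$ on which $x$ lies.

\begin{prop}\label{prop:compare}
{\sf (i)} If $x\le x_0$, then $g_C(x)\le f_{C,o}(x)$.

{\sf (ii)} If $x\ge x_0$ and $y=x^*$, then $g_C(x)\le f_{C,\infty}(y)/(1-y)$.
\end{prop}
\begin{proof}
Let $M_{bb'}$ be the enumerator of the traces on $X$ of the words with the value $b$ at $\infty$ and $b'$ at $o$. Thus $M_{10}=W_{\cA(C)}$.

{\sf (i)} Proposition~\ref{prop:key} gives $M_{10}\le xM_{00}$. Hence
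\[
 (1+t)M_{10}/x\le M_{00}+xM_{10}=(1+t)^{m+1}f_{C,o}.
\]

{\sf (ii)} Apply~\eqref{eq:MW} with the weights $(0,1)$ at $\infty$, $(1,0)$ at $o$, and $(1,x)$ on $X$. Since $(1+x)^2(1+y^2)=2(1+t)$ and $2x/(1+t)=(1-y^2)/(1+y^2)$, the result can be written as
\begin{equation}\label{eq:dual}
  g_C(x)=\frac{(M_{00}+M_{01}-M_{10}-M_{11})(y)}{(1-y^2)(1+y^2)^m}.
\end{equation}
Now $y\le x_0$, so $M_{01}(y)\le yM_{00}(y)$ by Proposition~\ref{prop:key}. This is equivalent to
\[
  M_{00}(y)+M_{01}(y)\le\frac{1+y}{1+y^2}\bigl(M_{00}(y)+yM_{01}(y)\bigr)=(1+y)(1+y^2)^mf_{C,\infty}(y).
\]
It remains to drop the two negative terms in~\eqref{eq:dual}.
\end{proof}

\begin{thm}\label{thm:stable}
Let $C$ be a marked code whose core has length $2N$.
\begin{itemize}
\item[\sf (i)] If $x\le x_0$, then $g_C(x)\le1-c\min\{1,Nt\}$.
\item[\sf (ii)] If $x\ge x_0$ and $C$ is neither of standard nor of Fano type, then
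\[
   g_C(x)\le\max\{1,\gamma(t)\}-c\,(x^*)^2 .
\]
\end{itemize}
\end{thm}
\begin{proof}
Part {\sf (i)} follows from Propositions~\ref{prop:compare}{\sf (i)} and~\ref{prop:f}{\sf (ii)}. For {\sf (ii)}, set $y=x^*$ and $s=y^2$. Note that $1-t\ge y$.

Suppose first that $N<7$. Then the core is $e_8$ or $d_{12}^+$, and $g_C$ is listed in Table~\ref{table:small}. Apart from $\gamma(t)$ itself, each entry is either $\gamma(t)-2t(1-t)^2/(1+t)^4$ or a function that is less than $1$ for $0<t<1$. In the first case, the claim is clear. In the second, it follows by compactness for $t\le1/2$, and from the inequality $\gamma(t)-1\ge(1-t)/16$ for $t\ge1/2$.

Suppose now that $N\ge7$. Then $g_C(x)\le\psi(s)/(1-y)$ by Propositions~\ref{prop:compare}{\sf (ii)} and~\ref{prop:f}{\sf (i)}.

\textbullet\quad Let $1/4\le y\le x_0$. The convex function $(1+y^2)^{11/2}$ is less than $6y$ at both ends of this interval: its values there are below $1.40$ and $2.39$, whereas $6y$ takes the values $1.5$ and $2.485\ldots$ So it is less than $6y$ on the whole interval. By~\eqref{eq:psi}, this gives $\psi(s)<1-y$. Hence $g_C(x)\le1-c$ by compactness.

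\textbullet\quad Let $y\le1/4$, so that $s\le1/16$. Then $(1+s)^6\psi(s)\le1+12s^2\le1+\frac34s$. On the other hand, Eq.~\eqref{eq:dual} for a code of Fano type gives
\[
 (1+s)^6(1-y)\gamma(t)=(1-7y^3+7y^4-y^7)(1+s)^3\ge\Bigl(1-\frac74s\Bigr)(1+3s)\ge1+\frac9{10}s .
\]
Hence $g_C(x)\le\gamma(t)-cs$.
\end{proof}

Theorem~\ref{thm:weighted} now follows from Theorem~\ref{thm:stable}, Section~\ref{subs:marked} and Example~\ref{ex:types}.

\section{Self-dual codes with a large weight enumerator}
\label{sect:large}

\noindent
By Lemma~\ref{lm:holder}, a self-dual code of length $2N$ satisfies $W_C(x)\le(1+t)^N$. A code that comes close to this bound need not have any pairs, as $d_{2N}^+$ shows. However, it has a large subcode that respects many duads.

\begin{thm}\label{thm:structure}
Let $C$ be a self-dual code of length $2N$. Suppose that $W_C(x)\ge e^{-L}(1+t)^N$ for some $x\le x_0$ and $L\ge1$. Then, for some $d=O(L^2/t)$, there are at least $N-d$ disjoint duads and a subcode of codimension at most $d$ whose words split none of them.
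\end{thm}
\begin{proof}
1. Let $E$ be the set of coordinates and $I$ an information set, so that $C_I=0$. For $Y\supset I$ and $i\notin Y$, the set $S(Y,i)$ is a coset of $C_Y$, because $E\setminus I$ is also an information set. Moreover,
\[
   W_{C_{Y\cup\{i\}}}=\bigl(1+x\rho(Y,i)\bigr)W_{C_Y}.
\]
Start with $Y=I$, and add a coordinate $i$ with $\rho(Y,i)\le x/2$ for as long as one exists. Suppose that the process stops after $\ell$ steps, and let $Y$ be the final set. Then $\dim C_Y=\ell$ and
\begin{equation}\label{eq:stop}
   \rho(Y,i)>x/2\quad\text{for all } i\notin Y .
\end{equation}
Adding the remaining $N-\ell$ coordinates and using Proposition~\ref{prop:key}, we obtain
\[
   W_C(x)\le(1+t/2)^\ell(1+t)^{N-\ell}\le e^{-t\ell/3}(1+t)^N .
\]
Hence $\ell\le3L/t$.

2. Set $K=6+2\lceil\log_2(75L)\rceil$. Since $x<1/2$, we have $\ell x^{K/2}\le x/25$. Apply Lemma~\ref{lm:pack} to the code $C_Y$ on $Y$. It gives $Z\subset Y$ with $|Z|\le K\ell$ such that $D'=C_Y|(Y\setminus Z)$ satisfies
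\[
   W_{D'}(\sqrt x)-1\le(1+x^{K/2})^\ell-1\le 2x/25 .
\]
Fix $i\notin Y$, and consider the coset $S'=S(Y,i)|(Y\setminus Z)$ of $D'$. By~\eqref{eq:stop} and Lemma~\ref{lm:FKG}{\sf (ii)}, we have $W_{S'}(x)>x/2$. Let $A$ be a member of $S'$ of least size. For $B\in D'$, we have $|B|\le|A|+|A+B|\le2|A+B|$. Therefore
\[
   x/2<W_{S'}(x)\le x^{|A|}+W_{D'}(\sqrt x)-1\le x^{|A|}+2x/25 .
\]
As $x_0+2/25<1/2$, this forces $|A|\le1$.

3. The subcode $C'=C_{E\setminus Z}$ has codimension at most $|Z|$. By step~2, for each $i\notin Y$ there is a word of $C=C^\perp$ whose part outside $Z$ is $\{i\}$ or $\{i,\pi(i)\}$, with $\pi(i)\in Y$. Thus, on $C'$, the $i$-th coordinate function either vanishes or equals the $\pi(i)$-th one.

The $N-\ell$ coordinate functions with $i\notin Y$ are linearly independent on $C$. So we can choose at least $N-\ell-|Z|$ of them that remain independent on $C'$. For the chosen $i$, the points $\pi(i)$ exist and are distinct. The duads $\{i,\pi(i)\}$ are therefore disjoint, and no word of $C'$ splits them. Take $d=(K+1)\ell$.
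\end{proof}

\section{Great antipodal sets}
\label{sect:great}

\noindent
Let $\mathsf B=\binom ma$ and $\Phi=7\binom{m-3}{a-1}+\binom{m-3}{a-3}$ be the sizes of the standard and Fano systems.

\begin{lm}\label{lm:threshold}
Let $k\ge5$ be odd and $n\ge2k$. Then $\mathsf B>\Phi$ if $n\ge4k+5$, and $\mathsf B<\Phi$ if $n\le4k+4$.
\end{lm}
\begin{proof}
We have
\begin{align*}
 \mathsf B-\Phi&=\binom{m-3}a-4\binom{m-3}{a-1}+3\binom{m-3}{a-2}\\
 &=\frac{\mathsf B\,(m-a)}{m(m-1)(m-2)}\bigl((m-2a)(m-4a-3)-2(a-1)\bigr).
\end{align*}
The last factor is negative for $2a\le m\le4a+3$ and positive for $m\ge4a+4$. The latter condition means that $n\ge4k+5$.
\end{proof}

For each fixed odd $k$ and all sufficiently large $n$, the standard system is the unique largest odd system of $k$-sets, up to a permutation of the points~\cite{FT}. Hence any bounded range of $k$ is covered by increasing $n_0$, and it suffices to prove Theorem~\ref{thm:main} for large $k$. From now on, $n-2k\ge n^{6/7}$, the rank $k$ exceeds a suitable absolute constant, and $o(\cdot)$ refers to $k\to\infty$, uniformly in $n$.

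We work on a set $X$ of size $2m+2$ and fix the parameters
\[
 p=\frac am,\qquad t=x^2=\frac{p}{1-p},\qquad z=1-2p=\frac{1-t}{1+t},\qquad \alpha=\frac{2x}{1+t}=\sqrt{1-z^2}.
\]
Then $z\ge n^{-1/7}$ and $x^*\ge z/2$. If $k\le n/4$, then $z\ge1/2$; otherwise $kz^6\ge n^{1/7}/4$. In both cases,
\begin{equation}\label{eq:range}
   \log^3k=o(kz^6).
\end{equation}
Write $\beta_u(j)=\binom ujt^j/(1+t)^u$ for the binomial probabilities with parameters $u$ and $p$. The largest of the numbers $\beta_m(j)$ is $\beta:=\beta_m(a)$. The variance of this distribution is at most $a$, so Chebyshev's inequality gives $\beta\ge1/(7\sqrt a)$. Thus
\begin{equation}\label{eq:beta}
   \mathsf B\,x^k=x\beta\,(1+t)^m,\qquad x\beta\ge\frac1{7\sqrt m}.
\end{equation}

Let $\cF$ be an odd system of $k$-subsets of $X$ of the largest possible size. In particular, $|\cF|\ge\max\{\mathsf B,\Phi\}$.

\begin{prop}\label{prop:duads}
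There are $m-o(mz^2)$ disjoint duads in $X$ that are split by no member of $\cF$.
\end{prop}
\begin{proof}
1. \emph{Choice of the duads.} Take a marked code $C$ with $\cF\subset\cA(C)$. Then $g_C(x)\ge\beta$ by~\eqref{eq:beta}. Set $\tau=\min\{x,x^*\}$, so that $\tau\le x_0$ and $\tau^2\ge pz^2/4$. By Proposition~\ref{prop:compare}, we have $f_{C,v}(\tau)\ge\beta/2$ for one of the marks $v$. Hence
\[
   W_C(\tau)\ge\tfrac14\beta\,(1+\tau^2)^{m+2}.
\]
So Theorem~\ref{thm:structure} applies at the point $\tau$, with $L=O(\log k)$ and $d=O(p^{-1}z^{-2}\log^2k)$. Discard the duads that contain a mark; at least $m-d$ remain. The map that sends a word of $C$ to the set of remaining duads that it splits is linear. Its image is a code $D$ of dimension at most $d$, whose coordinates are these duads.

Set $K=10+\lceil10z^{-2}\log(4k)\rceil$. Since $\alpha^2\le4p\le4k/n$ and $\alpha^2\le e^{-z^2}$, we have $\alpha^K\le n^{-5}$. By~\eqref{eq:range},
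\[
   (K+1)d=O\Bigl(\frac{m\log^3k}{kz^4}\Bigr)=o(mz^2).
\]
Applying Lemma~\ref{lm:pack} to $D$, we obtain a set $\cP$ of $u=m-o(mz^2)$ duads such that $D'=D|\cP$ satisfies
\begin{equation}\label{eq:split}
   W_{D'}(\alpha)-1\le(1+n^{-5})^{d}-1\le2n^{-4}.
\end{equation}
Let $Z\subset X$ be the set of points not covered by $\cP$. Then $|Z|=2(m+1-u)$.

2. \emph{Few members split a duad.} Let $\cF_0$ consist of the members of $\cF$ that split no duad of $\cP$, and let $\cF_1=\cF\setminus\cF_0$. The subsets of $X\setminus Z$ that split exactly the duads in a given $T\subset\cP$ have the enumerator $(2x)^{|T|}(1+t)^{u-|T|}$. Once the trace of $A\in\cF$ on $X\setminus Z$ is fixed, the trace $A\cap Z$ lies in a fixed coset of $C_Z$. By Lemma~\ref{lm:holder}, the enumerator of this coset is at most $(1+t)^{|Z|/2}$. Summing over all nonzero $T\in D'$, we get
\[
   |\cF_1|\,x^k\le(1+t)^{m+1}\bigl(W_{D'}(\alpha)-1\bigr).
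\]
By~\eqref{eq:beta} and~\eqref{eq:split}, it follows that $|\cF_1|=o(\mathsf B/n)$.

We also need to count the members of $\cF$ that lie in $Z$. Since $\gamma<2$, Theorem~\ref{thm:weighted} on the set $Z$ gives $|\cF_Z|\,x^k\le2x(1+t)^{m-u}$. As $u\ge m/2$, this means that
\[
   |\cF_Z|\le2\mathsf B\,(1-p)^u/\beta\le14\sqrt a\,e^{-a/2}\,\mathsf B=o(\mathsf B).
\]

3. \emph{No member splits a duad.} Let $\cE$ be the family of all $k$-sets that are unions of a trace $A\cap Z$, $A\in\cF_0$, with some duads of $\cP$. It is an odd system, and $\cE\cap\cF=\cF_0$.

Assume that there is $G\in\cF_1$. It splits some $P\in\cP$. Since $k=m-mz+1<u$, there is also $Q\in\cP$ that $G$ does not split. If $A\in\cE$ contains $P$ but not $Q$, then $A+P+Q$ belongs to $\cE$ too. These two sets meet $G$ in sets of different parity, so at least one of them is not in $\cF$.

Consider the members of $\cE$ with a given trace on $Z$. They all contain the same number $j<u$ of duads. If $j>0$, then the proportion of them that contain $P$ but not $Q$ is $j(u-j)/(u(u-1))\ge1/u$. The members with $j=0$ lie in $\cF_Z$. Therefore
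\[
   |\cE\setminus\cF|\ge\frac{|\cF_0|-|\cF_Z|}{u}\ge\frac{\mathsf B}{2n}>|\cF_1| .
\]
Thus $|\cE|>|\cF|$, which contradicts the choice of $\cF$. Hence $\cF_1$ is empty.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The duads of Proposition~\ref{prop:duads} and the sets $A\cup\{\infty\}$, $A\in\cF$, span a self-orthogonal code. Let $C$ now be a marked code that contains it. By maximality, $\cF$ consists of all $k$-sets of $\cA(C)$.

Let $u$ be the number of pairs of $C$ contained in $X$, and set $r=m-u$. Then $0\le r=o(mz^2)$. Deleting these pairs leaves a marked code $C'$ of length $2r+4$ with at most two pairs. So the core of $C$ has length $2N$ with $N\ge r$. If $b_j$ is the number of members of $\cA(C')$ of size $2j+1$, then
\[
  \frac{|\cF|}{\mathsf B}=\frac1{\mathsf B}\sum_jb_j\binom u{a-j}=\sum_j\frac{b_jt^j}{(1+t)^r}\cdot\frac{\beta_u(a-j)}{\beta},
  \qquad g_C(x)=\sum_j\frac{b_jt^j}{(1+t)^r}.
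\]
For $0\le i\le w$, we have
\[
  \frac{\beta_{w+1}(i)}{\beta_w(i)}=\frac{(w+1)(1-p)}{w+1-i},\qquad \frac{\beta_{w+1}(i+1)}{\beta_w(i)}=\frac{(w+1)p}{i+1}.
\]
The larger of these two fractions is at least their mediant $(w+1)/(w+2)$. Hence $(w+1)\max_i\beta_w(i)$ is nondecreasing in $w$, and
\begin{equation}\label{eq:final}
   \frac{|\cF|}{\mathsf B}\le\frac{m+1}{u+1}\,g_C(x)\le\Bigl(1+\frac{2r}m\Bigr)g_C(x).
\end{equation}

\textbullet\quad Suppose that $x\le x_0$ and $N>0$. We have $r/m=o(1)$ and $r/m\le N/m\le Nt/a$, so that $r/m=o(\min\{1,Nt\})$. Then~\eqref{eq:final} and Theorem~\ref{thm:stable}{\sf (i)} give $|\cF|<\mathsf B$, which is impossible.

\textbullet\quad Suppose that $x>x_0$ and $C$ is neither of standard nor of Fano type. Then~\eqref{eq:final} and Theorem~\ref{thm:stable}{\sf (ii)} give
\[
   |\cF|/\mathsf B\le\max\{1,\gamma(t)\}-cz^2+o(z^2).
\]
But $\Phi/\mathsf B=7p(1-p)^2+p^3+O(1/m)=\gamma(t)+o(z^2)$. Hence $|\cF|<\max\{\mathsf B,\Phi\}$, which is again impossible.

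Thus $C$ is of standard or Fano type, and $\cF$ is the standard or the Fano system. Both use exactly $2m+1\le n$ points of $X$. So the largest systems on $n$ points are the same as those on $X$, for either parity of $n$. Lemma~\ref{lm:threshold} decides which of the two occurs. The assertions on $\Gr$ follow from Tasaki's correspondence, recalled in the Introduction.
\end{proof}

\begin{rmk}\label{rem:middle}
The formula of Theorem~\ref{thm:main} does not extend to $n=2k$. Take $k$ disjoint duads and all transversals that differ from a fixed one in an even number of duads. This is an odd system of size $2^{k-1}=2^m$. Since $|\cA(C)|=2^m$ for every marked code, we have $\mu(2k,k)=2^{k-1}$. On the other hand, $\Phi=O(2^k/\sqrt k)$ in this case.
\end{rmk}

\appendix
\section{The functions $g_C$ for the cores $e_8$ and $d_{12}^+$}
\label{sect:app}

\noindent
The codes $e_8$ and $d_{12}^+$ have the weight enumerators $1+14t^2+t^4$ and $1+15t^2+32t^3+15t^4+t^6$. Their automorphism groups are transitive on the coordinates, and this determines $g_C$ when the core contains at most one mark.

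Suppose that the core contains both marks, and delete all pairs. For $e_8$, the system $\cA(C)$ consists of four sets of size $3$. For $d_{12}^+$, it consists of $4$, $8$ and $4$ sets of sizes $3$, $5$ and $7$ if the marks lie in different duads. It consists of $16$ sets of size $5$ if they lie in the same duad. The results are collected in Table~\ref{table:small}.

\begin{table}[ht]
\caption{The function $g_C$ for the two short cores}\label{table:small}
\renewcommand{\arraystretch}{2.3}
\begin{tabular}{c|c|c}
marks in the core & $e_8$ & $d_{12}^+$\\ \hline\hline
none & $1-\dfrac{4t(1-t)^2}{(1+t)^4}$ & $1-\dfrac{6t(1-t)^2}{(1+t)^4}$\\
$o$ & $1-\dfrac{t(1-t)(3-t)}{(1+t)^3}$ & $1-\dfrac{t(1-t)(5-t^2)}{(1+t)^4}$\\
$\infty$ & $\gamma(t)$ & $\gamma(t)-\dfrac{2t(1-t)^2}{(1+t)^4}$\\
$\infty$ and $o$ & $\dfrac{4t}{(1+t)^2}$ & $\dfrac{4t}{(1+t)^2}$ \ or \ $\dfrac{16t^2}{(1+t)^4}$\\[1.5ex] \hline
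\end{tabular}
\end{table}

\end{document}
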